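# The Bohr–Sommerfeld rule without WKB: a short proof of the Kristiansen–Szmolyan theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristiansen and Szmolyan described the small, intermediate and order-one eigenvalues of a smooth single well, including their smooth dependence on the semiclassical parameter. We derive all three of their theorems from one exact formula. The proof follows a single eigenvalue as the parameter tends to zero and computes its derivative by integration by parts. It uses no approximate eigenfunctions, Airy functions, connection formulas or microlocal analysis.

## 1. Introduction

Throughout, $V\in C^\infty(\mathbb R)$ is real and
$$
V(0)=0,\qquad V''(0)=2,\qquad V'(t)=0\iff t=0,\qquad \lim_{|t|\to\infty}V(t)=\infty .
$$
Let $E_0(\epsilon)<E_1(\epsilon)<\cdots$ be the eigenvalues of $H_\epsilon=-\epsilon^2\partial_t^2+V$ on $L^2(\mathbb R)$, and put
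$$
J(E)=\frac1\pi\int_{V<E}\sqrt{E-V(t)}\,dt .
$$

**Theorem.** *There is a function $R\in C^\infty(\mathbb R^2)$ such that, for all $n\ge0$ and all $\epsilon>0$,*
$$
J(E_n(\epsilon))=\sigma+\epsilon^2R(\sigma,\epsilon^2),\qquad \sigma=(n+\tfrac12)\epsilon. \tag{1}
$$
*Moreover, for each $M>0$ there are $\epsilon_0>0$ and $\widetilde R\in C^\infty([0,M]\times[0,\epsilon_0^2])$ such that, for $E\in[0,M]$, $0<\epsilon\le\epsilon_0$ and $n\geq 0$,*
$$
E=E_n(\epsilon)\iff J(E)=(n+\tfrac12)\epsilon+\epsilon^2\widetilde R(E,\epsilon^2). \tag{2}
$$

The three main theorems of Kristiansen and Szmolyan [KS] follow by substitution. We restate and derive them in Section 5.

### Previous results

The paper [KS] treats three energy regimes separately, using blow-up and the turning point theory of the companion paper [KS0]. At energies of order one, its remainder is $O(\epsilon^{5/3})$, is smooth in $(n\epsilon,\epsilon^{1/3})$, and may depend on the parity of $n$. It also assumes that $V^{-1/4}(V^{-1/4})''$ is integrable at infinity.

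Yafaev [Y1] obtains the remainder $O(\epsilon^2)$ at non-critical energies from uniform Airy asymptotics. Simon [Si] gives complete expansions for fixed $n$.

The strongest asymptotic results are microlocal. The rule holds to all orders by work of Helffer and Robert [HR], and Colin de Verdière [CdV] gives an algorithm for its coefficients. It remains valid at the bottom of a nondegenerate well; see [HR, HS], the discussion in [BFW, §1], and the normal form results [Sj, CV]. Recent proofs at regular energies use microlocal Wronskians [ILR] or sheaves of microlocal solutions [VN]. Thus, up to $O(\epsilon^\infty)$, the content of the Theorem is known.

### What is new

The contribution is the proof. It rests on the identity
$$
\frac{d}{d\epsilon}\,\frac{J(E_n)}{\epsilon}
=\frac{2J'(E_n)}{\epsilon^2}\Bigl(\langle E-V\rangle-\overline{E-V}\Bigr), \tag{3}
$$
where $\langle\cdot\rangle$ is the average in the $n$-th eigenstate and the bar is the classical time average at energy $E=E_n$.

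Integration by parts shows that the two averages differ by $O(\epsilon^2)$, uniformly down to $E=0$. So the right side of (3) is bounded. We integrate from $\epsilon=0$ with $n$ fixed, and the harmonic oscillator supplies the initial value $n+\frac12$. Iterating the same computation gives all orders.

The earlier proofs construct approximate solutions or normal forms, and must then show that these account for every eigenvalue. Here we start from the true $n$-th eigenvalue, so there is nothing to match or count, and there is only one energy regime.

The result also improves on [KS]. The remainder is $O(\epsilon^2)$, is smooth in $(\sigma,\epsilon^2)$, and does not depend on parity. The integrability hypothesis is not needed. In particular, the proof explains directly why the $\epsilon^{5/3}$ term is absent, a question raised in [KS, §1].

The ingredients have a history. Identity (6) below is a hypervirial relation of Hirschfelder [Hir]. Swenson and Danforth [SD] combined such relations with the Hellmann–Feynman formula to compute perturbation series; see also [MV]. Yafaev [Y2] used them to bound $dE_n/d\epsilon$, and Hillairet [Hil] studied the semiclassical limit along eigenvalue branches. The formula for $F$ in Lemma 1 is the usual one from averaging theory. I have not found these ideas combined into a proof of the quantization rule.

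### Standard facts used

**(S)** $H_\epsilon$ is the self-adjoint operator associated with the form $\int(\epsilon^2|u'|^2+V|u|^2)$ on $Q=\{u\in H^1:\sqrt V u\in L^2\}$, and $C_c^\infty$ is dense in $Q$. Its spectrum is discrete and simple. Its eigenfunctions are exactly the nonzero $L^2$ solutions of $\epsilon^2\psi''=(V-E)\psi$. The eigenvalues of $-\partial_y^2+y^2$ are $1,3,5,\dots$ [BS, Ch. 2]. By min–max, $E_n(\epsilon)$ is nondecreasing in $\epsilon$.

**(W)** A smooth function of $(s,p)\in\mathbb R^2$ that is even in $p$ has the form $q(s,p^2)$ with $q\in C^\infty(\mathbb R^2)$ (Whitney [Wh]; see also [Hö, Appendix C.4]).

**(B)** Any series $\sum a_j(x)h^j$ with $a_j\in C^\infty(\mathbb R)$ is the Taylor series at $h=0$ of a function in $C^\infty(\mathbb R^2)$ (Borel; see [Hö, §1.2]). In particular, smooth functions on $[0,\infty)$ extend smoothly to $\mathbb R$. We extend them without comment.

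**(P)** Let $K(z)$ be a holomorphic family of bounded operators on a disc centred at $z_0$. Suppose that $K(z_0)$ is self-adjoint and has a simple eigenvalue $\mu_0$, with unit eigenvector $\psi$, at distance at least $d$ from the rest of its spectrum. If $\|K(z)-K(z_0)\|<d/2$ on the disc, then $K(z)$ has exactly one eigenvalue $\mu(z)$ with $|\mu(z)-\mu_0|<d/2$. It is holomorphic, and $\mu'(z_0)=(K'(z_0)\psi,\psi)$ [Ka, Ch. VII, §§1–2].

## 2. Quantum and classical averages

Call $g\in C^\infty(\mathbb R^2)$ *admissible* if, for every $M$, we have $|g(t,E)|\le C_M(1+V(t))$ for $0\le E\le M$. Primes on functions of $(t,E)$ denote $\partial_t$.

Let $\psi$ be a real normalized eigenfunction with eigenvalue $E=E_n(\epsilon)$, and write
$$
\langle g\rangle=\int g(t,E)\psi(t)^2\,dt .
$$
**In this section, estimates are uniform over all $(n,\epsilon)$ with $\epsilon\le1$ and $E_n(\epsilon)\le M$, for each fixed $M$.** As usual, $O(\epsilon^\infty)$ means $O(\epsilon^N)$ for every $N$. Since $\langle V\rangle\le E$, every admissible $g$ satisfies $\langle g\rangle=O(1)$.

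The classical average of $g$ is
$$
\bar g(E)=\int_{V<E}\frac{g(t,E)\,dt}{\sqrt{E-V}}\Bigg/\int_{V<E}\frac{dt}{\sqrt{E-V}} .
$$
The function $s(t)=t\sqrt{V(t)/t^2}$ is a smooth increasing diffeomorphism of $\mathbb R$, with $s^2=V$ and $s'(0)=1$. Let $T$ be its inverse. Substituting $t=T(r\cos\theta)$ with $r=\sqrt E$ gives
$$
\int_{V<E}\frac{g(t,E)\,dt}{\sqrt{E-V}}
=\frac12\int_0^{2\pi}g\bigl(T(r\cos\theta),r^2\bigr)\,T'(r\cos\theta)\,d\theta . \tag{4}
$$
The right side is smooth and even in $r$, hence smooth in $E\ge0$ by (W). For $g=1$ it equals $2\pi J'(E)$, is positive, and has the value $\pi$ at $E=0$. Consequently $\bar g$ is smooth on $[0,\infty)$, the unbounded function $J$ is a diffeomorphism of $[0,\infty)$, and
$$
J(0)=0,\qquad J'(0)=\tfrac12,\qquad \overline{E-V}=\frac{J(E)}{2J'(E)} . \tag{5}
$$

The eigenvalue equation implies that $w=\psi^2$ satisfies $\epsilon^2w'''=4(V-E)w'+2V'w$. Multiply this by a smooth $f$ with compact support in $t$ and integrate by parts. The result is
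$$
\langle Lf\rangle=\frac{\epsilon^2}{4}\langle f'''\rangle,
\qquad\text{where}\quad Lf=(V-E)f'+\tfrac12V'f . \tag{6}
$$

To use (6), we write $g-\bar g$ as $Lf$ in the classically allowed region, and then show that the forbidden region is negligible.

**Lemma 1.** *For every $g\in C^\infty(\mathbb R^2)$ there is $f\in C^\infty(\mathbb R^2)$, vanishing where $V(t)\ge E+2$, such that $g-\bar g=Lf$ wherever $V(t)\le E$.*

*Proof.* Identify $(s,p)$ with $z=s+ip$, and put
$$
A(z)=T'(s)\bigl[g(T(s),|z|^2)-\bar g(|z|^2)\bigr],
\qquad
F(z)=\frac1{2\pi}\int_0^{2\pi}(\theta-\pi)A(e^{i\theta}z)\,d\theta .
$$
Both functions are smooth. By (4), $A$ has mean zero on every circle centred at $0$. Integration by parts in $\theta$ therefore gives
$$
(s\partial_p-p\partial_s)F=A .
$$
Since $A$ is even in $p$, the substitution $\theta\mapsto2\pi-\theta$ shows that $F$ is odd in $p$. So $F/p$ is smooth and even in $p$. By (W) we can write $F=p\,q(s,s^2+p^2)$ with $q=q(s,E)$ smooth on $\mathbb R^2$. The last display becomes
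$$
(s^2-E)\,\partial_sq(s,E)+s\,q(s,E)=A(s+ip),\qquad E=s^2+p^2 .
$$
Fix a smooth $\kappa:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set
$$
f(t,E)=\kappa(V(t)-E)\,q(s(t),E).
$$
Where $V\le E$ we obtain $Lf=s'(t)\,A\bigl(s(t)+i\sqrt{E-V}\bigr)=g-\bar g$. ∎

**Lemma 2.** *If $\rho$ is admissible and vanishes wherever $V(t)\le E$, then $\langle\rho\rangle=O(\epsilon^\infty)$.*

*Proof.* Put $U=V-E$, $U_+=\max(U,0)$, $v=\min(U_+,1)$ and $m_k=\langle U_+v^k\rangle$.

Where $U\le1$, Taylor's formula in the variable $E$ at the point $V(t)$ gives $|\rho|\le C_kU_+^{k+1}$. Where $U\ge1$, admissibility gives $|\rho|\le CU$. Hence $|\langle\rho\rangle|\le C_km_k$ for every $k$.

For $k\ge3$ let $\phi=\kappa(U)U_+^k+1-\kappa(U)$. This is a $C^2$ function of $t$, equal to $0$ where $U\le0$ and to $1$ where $U\ge2$. It satisfies
$$
\phi\ge v^k,\qquad |\phi''|\le C_kU_+v^{k-3}.
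$$
Testing the eigenvalue equation against $\phi\psi\in Q$ gives
$$
m_k\le\langle U\phi\rangle
=\frac{\epsilon^2}2\langle\phi''\rangle-\epsilon^2\int\phi\,\psi'^2\,dt
\le C_k\epsilon^2m_{k-3}.
$$
Since $m_0\le\langle V\rangle\le M$, it follows that $m_{3j}=O(\epsilon^{2j})$ for all $j$. ∎

**Proposition 3.** *For every admissible $g$ there are smooth functions $g_0=\bar g,\ g_1,g_2,\dots$ of $E$ such that, for every $N$,*
$$
\langle g\rangle=\sum_{k<N}g_k(E)\,\epsilon^{2k}+O(\epsilon^{2N}).
$$

*Proof.* Take $f$ from Lemma 1. Apply Lemma 2 to $\rho=g-\bar g-Lf$ and use (6):
$$
\langle g\rangle=\bar g(E)+\frac{\epsilon^2}4\langle f'''\rangle+O(\epsilon^\infty).
$$
The function $f'''$ is again admissible, so we can iterate. ∎

## 3. A single eigenvalue branch

**Lemma 4.**

(a) *$E_n$ is smooth on $(0,\infty)$, and $\epsilon E_n'(\epsilon)=2\langle E-V\rangle$.*

(b) *Given $M,c>0$, there are constants $C_k$ such that $|E_n^{(k)}(\epsilon)|\le C_k\epsilon^{-2k}$ whenever $\epsilon\le1$, $E_n(\epsilon)\le M$, and all other eigenvalues are at distance at least $c\epsilon$ from $E_n(\epsilon)$.*

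(c) *For fixed $n$, $E_n(\epsilon)/\epsilon\to2n+1$ as $\epsilon\to0$.*

These facts are standard. We prove them for completeness.

*Proof.* (a) Fix $\epsilon$. The operators $S=(H_\epsilon+1)^{-1/2}$ and $B=(\epsilon\partial_tS)^*(\epsilon\partial_tS)$ have norm at most $1$. The form of $H_\eta+1$, evaluated at $Su$, is $\|u\|^2+(\eta^2/\epsilon^2-1)(Bu,u)$. Hence
$$
K(\eta):=(H_\eta+1)^{-1}=S\bigl(1+(\eta^2/\epsilon^2-1)B\bigr)^{-1}S .
$$
By the Neumann series, the right side is holomorphic for $|\eta-\epsilon|<\epsilon/6$, and there $\|K(\eta)-K(\epsilon)\|\le6|\eta-\epsilon|/\epsilon$.

Let $d$ be the distance from $\mu_0=(1+E_n(\epsilon))^{-1}$ to the rest of the spectrum of $K(\epsilon)$, so that $0<d\le\mu_0\le1$. Then (P) applies on the disc $|\eta-\epsilon|<d\epsilon/12$. For real $\eta$ in this disc, min–max shows that $(1+E_n(\eta))^{-1}$ is within $d/2$ of $\mu_0$, so it equals $\mu(\eta)$. Thus $E_n=1/\mu-1$ is smooth. Finally,
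$$
\mu'(\epsilon)=-\frac2\epsilon(SBS\psi,\psi)=-2\epsilon\mu_0^2\|\psi'\|^2,
$$
which gives $\epsilon E_n'=2\epsilon^2\|\psi'\|^2=2\langle E-V\rangle$.

(b) Here $d\ge c\epsilon/(1+M+c)^2$, so the radius of the disc is at least a constant times $\epsilon^2$. On the disc $|\mu|>\mu_0/2$, so $|1/\mu-1|\le2M+3$. Cauchy's estimates give the claim.

(c) The scaling $t=\sqrt\epsilon\,y$ turns $H_\epsilon/\epsilon$ into $-\partial_y^2+W_\epsilon$, where $W_\epsilon(y)=V(\sqrt\epsilon\,y)/\epsilon\to y^2$ locally uniformly. Min–max with trial spaces in $C_c^\infty$ gives $\limsup E_n/\epsilon\le2n+1$.

Now let $\epsilon\to0$ along a sequence on which $E_n/\epsilon$ tends to its lower limit $\ell$. The first $n+1$ normalized eigenfunctions $u$ of the scaled operator satisfy $\int(u'^2+W_\epsilon u^2)\le C$. Since $V$ is monotone on each half-line, their mass outside $[-Y,Y]$ is at most $C/\min W_\epsilon(\pm Y)$, which tends to $C/Y^2$. By Rellich's theorem, they converge in $L^2$ along a subsequence, and we may assume that their eigenvalues converge too. The limits are $n+1$ orthonormal eigenfunctions of $-\partial_y^2+y^2$ with eigenvalues at most $\ell$. Hence $\ell\ge2n+1$. ∎

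## 4. Proof of the Theorem

Write $I_n(\epsilon)=J(E_n(\epsilon))$ and $\sigma=(n+\frac12)\epsilon$.

### Step 1: the Bohr–Sommerfeld rule

Lemma 4(a) and (5) give identity (3). Apply Proposition 3 to $g=E-V$. Since $J$ is a diffeomorphism, we obtain smooth functions $b_k$ such that
$$
\frac d{d\epsilon}\frac{I_n}{\epsilon}=\sum_{k<N}b_k(I_n)\,\epsilon^{2k}+O(\epsilon^{2N})
$$
for all $N\ge0$, uniformly for $\epsilon\le1$ and $E_n(\epsilon)\le M$. These conditions persist when $\epsilon$ decreases with $n$ fixed. By Lemma 4(c) and (5), $I_n/\epsilon\to n+\frac12$ as $\epsilon\to0$. Integrating from $0$ to $\epsilon$ therefore gives, with the same uniformity,
$$
I_n(\epsilon)=\sigma+\sum_{k<N}\epsilon^{2k+2}\int_0^1\lambda^{2k}\,b_k\bigl(I_n(\lambda\epsilon)\bigr)\,d\lambda+O(\epsilon^{2N+2}). \tag{7}
$$
Lemma 4(c) only identifies the constant of integration, so it need not be uniform in $n$. The case $N=0$ is the Bohr–Sommerfeld rule for all eigenvalues in $[0,M]$:
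$$
|I_n(\epsilon)-\sigma|\le C_M\epsilon^2. \tag{8}
$$

A bound on $\sigma$ implies a bound on $E_n$. Indeed, given $X>0$, let $M=J^{-1}(X+1)$, and suppose that $\sigma\le X$, $\epsilon\le 1$ and $C_M\epsilon^2<1$. By (8), $I_n$ cannot take the value $X+1$ on $(0,\epsilon]$. Since $I_n$ is continuous and tends to $0$ at $0$, we get $E_n(\epsilon)<M$.

**From now on, estimates are uniform for $\sigma\le X$ and $\epsilon\le\epsilon_X$, where $X$ is arbitrary and $\epsilon_X$ is small.**

### Step 2: all orders

Define smooth functions $a_0(x)=x,\ a_1,a_2,\dots$ by the identity of formal power series in $h$
$$
\sum_ja_j(x)h^j=x+\sum_kh^{k+1}\int_0^1\lambda^{2k}\,b_k\Bigl(\sum_ja_j(\lambda x)\lambda^{2j}h^j\Bigr)d\lambda ,
$$
where $b_k$ is Taylor expanded at $\lambda x$. This is a recursion, because the coefficient of $h^j$ on the right involves only $a_0,\dots,a_{j-1}$. We claim that
$$
I_n(\epsilon)=\sum_{j<N}a_j(\sigma)\epsilon^{2j}+O(\epsilon^{2N})\qquad(N\ge1).
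$$
For $N=1$ this is (8). If it holds for $N$, insert it into (7) at the parameter $\lambda\epsilon$, where $\sigma$ becomes $\lambda\sigma$. Taylor's formula then gives the claim for $N+1$.

By (B), choose $G\in C^\infty(\mathbb R^2)$ with Taylor series $\sum a_j(x)h^j$ at $h=0$. Each function
$$
r_n(\epsilon)=I_n(\epsilon)-G\bigl((n+\tfrac12)\epsilon,\epsilon^2\bigr)
$$
is smooth on $(0,\infty)$, and $r_n=O(\epsilon^\infty)$.

### Step 3: derivatives of the remainder

Apply (8) to $n$ and its neighbours. It shows that $E_n$ is at distance at least $c\epsilon$ from the other eigenvalues, with $c>0$ depending only on $X$. Lemma 4(b), the chain rule and $n+\frac12\le X/\epsilon$ now give $r_n^{(k)}=O(\epsilon^{-2k})$.

For $0<\delta\le\epsilon/2$, Taylor's formula gives
$$
|r_n^{(k+1)}(\epsilon)|\le\frac2\delta\sup_{[\epsilon/2,\epsilon]}|r_n^{(k)}|+\delta\sup_{[\epsilon/2,\epsilon]}|r_n^{(k+2)}| .
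$$
If $r_n^{(k)}=O(\epsilon^\infty)$, the choice $\delta=\epsilon^{N+2k+4}$ yields $r_n^{(k+1)}=O(\epsilon^N)$ for any $N$. By induction,
$$
r_n^{(k)}=O(\epsilon^\infty)\quad\text{for every }k. \tag{9}
$$

### Step 4: the exact formula (1)

Choose $\chi\in C_c^\infty((-\frac12,\frac12))$ with $\chi(0)=1$. For $\epsilon>0$ put
$$
Z(x,\epsilon)=\sum_{n\ge0}\chi\Bigl(\frac x\epsilon-n-\frac12\Bigr)r_n(\epsilon).
$$
The sum is locally finite, its terms have disjoint supports, and $Z(\sigma,\epsilon)=r_n(\epsilon)$.

On the support of the $n$-th term we have $\sigma\le|x|+\epsilon$. For bounded $x$, each derivative of the cutoff is bounded by a power of $1/\epsilon$, uniformly in $n$. By (9), every derivative of $Z$ is therefore $O(\epsilon^\infty)$, locally uniformly in $x$. It follows that $Z(x,\sqrt h)$, extended by $0$ to $h\le0$, is smooth on $\mathbb R^2$.

The smooth function $G(x,h)+Z(x,\sqrt h)$ equals $x$ at $h=0$, so it has the form $x+hR(x,h)$ with $R$ smooth. Its value at $(\sigma,\epsilon^2)$ is $I_n(\epsilon)$. This proves (1).

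### Step 5: the implicit form (2)

Let $\Lambda=[-1,J(M)+1]$. For small $|h|$, the map $x\mapsto x+hR(x,h)$ has positive derivative on $\Lambda$ and moves its points by less than $1$. So for $E\in[0,M]$ the equation
$$
x+hR(x,h)=J(E)
$$
has a unique solution $x(E,h)\in\Lambda$. It is smooth by the implicit function theorem. Put $\widetilde R(E,h)=R(x(E,h),h)$.

The equation on the right of (2) then says that $\sigma=x(E,\epsilon^2)$. By (1), this holds if and only if $\sigma\in\Lambda$ and $E=E_n(\epsilon)$. For small $\epsilon$, the condition $\sigma\in\Lambda$ follows from $E_n(\epsilon)\le M$ by (8). This proves (2). ∎

## 5. The theorems of Kristiansen and Szmolyan

In [KS], the functions $\overline J$ and $\overline J_2$ below have a third argument $(-1)^n$. Our functions serve for both parities.

**Corollary A** (order-one eigenvalues, [KS, Theorem 1.3]). *Let $D\subset(0,\infty)$ be a compact interval, and let $\widetilde D\subset J(D)$ satisfy $\sup\widetilde D<\max J(D)$. There is a smooth function $\overline J$ such that, for small $\epsilon$ and $n\epsilon\in\widetilde D$, we have $E_n\in D$ and*
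$$
J(E_n)=(n+\tfrac12)\epsilon+\epsilon^{5/3}\,\overline J(n\epsilon,\epsilon^{1/3}).
$$
*Thus $E_n$ is a smooth function of $(n\epsilon,\epsilon^{1/3})$. Moreover $E_{n+1}-E_n=O(\epsilon)$, and $(E_n,E_{n+1})$ contains no eigenvalue.*

*Proof.* In (1), take $\overline J(x,\eta)=\eta\,R(x+\eta^3/2,\eta^6)$. The estimate $J(E_n)=n\epsilon+\epsilon/2+O(\epsilon^2)$ gives both $E_n\in D$ and the spacing. The last assertion holds by the definition of $E_n$. ∎

The hypothesis on $\widetilde D$ is written as $\widetilde D\subsetneq J(D)$ in [KS]. We use the margin at the right endpoint only for the assertion $E_n\in D$. A margin is necessary there, since $n\epsilon=\max J(D)$ forces $E_n\notin D$ for small $\epsilon$.

**Corollary B** (small eigenvalues, [KS, Theorem 1.4]). *For each $n\ge0$ there is $e_n\in C^\infty([0,\infty))$ such that*
$$
E_n(\epsilon)=(2n+1)\epsilon+\epsilon^2e_n(\epsilon).
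$$
*The interval $(E_n,E_{n+1})$ contains no eigenvalue.*

*Proof.* By (1), $E_n=J^{-1}(\sigma+\epsilon^2R(\sigma,\epsilon^2))$ is smooth in $\epsilon\in[0,\infty)$. By (5), its value at $0$ is $0$ and its derivative there is $2n+1$. Apply Taylor's formula with integral remainder. ∎

**Corollary C** (intermediate eigenvalues, [KS, Theorem 1.5]). *For $\xi_0,r_0,c_2,\epsilon_0>0$ sufficiently small and $c_1$ sufficiently large, there is a smooth function $\overline J_2$ on $[0,\xi_0^{1/3})\times[0,r_0]$ with the following properties. It satisfies $\overline J_2(\cdot,0)\equiv0$. For $0<\epsilon<\epsilon_0$, a number $E\in[c_1\epsilon,c_2]$ is an eigenvalue if and only if, for some integer $n\ge1$,*
$$
J(E)=(n+\tfrac12)\epsilon+\epsilon^{3/2}(\epsilon/E)^{1/6}\,\overline J_2\bigl((\epsilon/E)^{1/3},E^{1/2}\bigr).
$$

*Proof.* Use (2) with $M=1$. Take $r_0\le1$ and $\xi_0$ small enough that
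$$
\overline J_2(\zeta,r)=\zeta\,r\,\widetilde R(r^2,\zeta^6r^4)
$$
is defined on the stated domain. Take $c_2\le r_0^2$ and $c_1>\max(2,1/\xi_0)$. The last term in the asserted equation is then exactly $\epsilon^2\widetilde R(E,\epsilon^2)$, so the equation is that of (2). The index $n=0$ does not occur, because $E_0(\epsilon)<2\epsilon$ for small $\epsilon$. ∎

The property $\overline J_2(\cdot,0)\equiv0$ contains the vanishing at the points $((2m+1)^{-1/3},0)$ required in [KS].
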